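# A closed formula for the spectral determinant of flat conical metrics in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalvin recently evaluated the spectral determinant of the flat metric $|\omega|^2$ in closed form when the curve has genus two, the curve is bielliptic, and the holomorphic one-form $\omega$ has simple zeros. We remove all three restrictions. For every compact Riemann surface of genus $g\ge2$ and every $\omega\neq0$, the determinant divided by the area is the product of an explicit constant, a Gram determinant of holomorphic one-forms, and the modulus of an explicit algebraic function of a plane equation. No theta function, prime form or homology basis appears. The formula extends to arbitrary cone angles. The main step is an exact evaluation of the Mumford isomorphism of an arbitrary curve from a nodal plane model.

## 1. Introduction

Let $X$ be a compact Riemann surface of genus $g\ge2$, and let $\rho$ be a conformal metric on $X$ with conical singularities. Put
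$$\mathcal D(\rho)=\frac{\det\Delta_\rho}{\operatorname{Area}(X,\rho)},$$
where $\det\Delta_\rho$ is the zeta-regularized product of the nonzero eigenvalues of the Friedrichs Laplacian.

### 1.1. Previous results

Kalvin [K3, Theorem 1.1] computed $\mathcal D(|\omega|^2)$ on the two-dimensional family $y^2=(x^2-1)(x^2-a)(x^2-b)$, for $\omega$ with simple zeros. His formula consists of an explicit constant, algebraic functions and two hypergeometric areas. Its proof needs a Klein four-group of symmetries. He also used quotient relations to treat the hyperbolic Bolza surface and Klein quartic [K2].

In arbitrary genus, Kokotov and Korotkin [KK] expressed $\mathcal D(|\omega|^2)$, for simple zeros, through the Bergman tau function. This function is built from theta functions and prime forms. The constant in their formula is evaluated in [K3, §7], and the anomaly formula of [K1] passes to other conical metrics. For the Arakelov metric there are theta-function formulas with known constants; see [W].

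The determinant is tied to the Mumford isomorphism. Algebraic formulas for that isomorphism are known in the following cases:

- hyperelliptic curves, by Beilinson and Schechtman, with the constant found by de Jong [dJ];
- smooth plane curves, by Deligne; see Eriksson [E], who extends the link with discriminants to hyperplane sections of surfaces.

The general curve of genus $g\ge4$ is neither hyperelliptic nor a smooth plane curve. For general curves, the formulas I know use theta functions or infinite expansions; see [I].

### 1.2. Notation

**Metrics.** A *conical metric* is a conformal metric that is smooth except at finitely many cone points, near which it has constant curvature. All flat conical metrics and all smooth metrics qualify.

Each $p\in X$ has a *normal coordinate* $t$, centred at $p$, in which $\rho=(1+o(1))|t|^{2\beta_p}|dt|^2$. Here $\beta_p>-1$, and $\beta_p=0$ at smooth points. For a nonzero meromorphic function or one-form $\phi$, let $|\phi|_p$ be the modulus of its leading Laurent coefficient in $t$. This does not depend on the normal coordinate. For a one-form $\alpha$ put
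$$\Lambda_\rho(\alpha)=\prod_p|\alpha|_p^{\beta_p}\cdot\exp\Big(-\frac1{2\pi}\int_X\log\|\alpha\|_\rho\,K_\rho\,dA_\rho\Big),$$
where $\|\alpha\|_\rho^2=|\alpha|^2/\rho$ and $K_\rho$ is the Gaussian curvature. For flat metrics the integral vanishes.

**Constants.** Let $\zeta$ be the Riemann zeta function and $\zeta_B$ the Barnes double zeta function. As in [K1], put
$$C(\beta)=2\zeta_B'(0;\beta+1,1,1)-2\zeta'(-1)-\frac{\beta^2\log2}{6(\beta+1)}-\frac\beta{12}+\frac12\log(\beta+1).$$
For an integer $m\ge0$, formula (1.5) of [K1] gives
$$C(m)=-\frac{12m\,\zeta'(-1)+m(m-1)\log(m+1)+m^2\log2}{6(m+1)}-\frac m{12}+\sum_{k=1}^m\Big(1-\frac{2k}{m+1}\Big)\log\Gamma\Big(\frac k{m+1}\Big).$$
Define
$$\kappa_g=2^{-(2g+4)/3}\pi^{-g-1}e^{(g-1)(4\zeta'(-1)-1/6)},\qquad \kappa(\rho)=\kappa_g\,e^{-\sum_pC(\beta_p)}.$$
If $\omega$ has simple zeros, then $\kappa(|\omega|^2)=2^{-(g+3)/2}\pi^{-g-1}e^{6(g-1)\zeta'(-1)}$.

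**Models.** A *nodal model* of $X$ is an irreducible polynomial $F(x,y)$ of degree $d$ with the following properties:

- its projective curve $Z$ has normalization $X$, and the singularities of $Z$ are ordinary nodes $s_1,\dots,s_\delta$, with $\delta\geq0$;
- its degree-$d$ part $F_\infty$ is squarefree, and the coefficient $a_0$ of $y^d$ is nonzero.

Let $p_j,q_j\in X$ be the two points over $s_j$, and let $N$ be the set of these $2\delta$ points. Let $I$ be the set of the $d$ points at infinity. Put
$$n=d-3,\qquad \eta=\frac{dx}{F_y},\qquad H=F_{xx}F_{yy}-F_{xy}^2 .$$
Then $\operatorname{div}\eta=nI-N$ on $X$.

*Every $X$ has a nodal model in which $N\cup I$ avoids a prescribed finite set.* To see this, embed $X$ in $\mathbb P^3$ and project from a general point [Ha, IV.3.10]. The secants through the prescribed points fill only finitely many surfaces, which the centre avoids. Then choose general coordinates in $\mathbb P^2$.

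The polynomial $F$ has $(d-1)^2$ critical points $c\in\mathbb C^2$, counted with multiplicity. Define its *reduced discriminant* as a normalized product of its nonzero critical values:
$$D^*(F)=d^{\,d(d-2)}\operatorname{disc}(F_\infty)^{d-1}\prod_{c:\ F(c)\ne0}F(c).$$

**The Gram determinant.** For $\nu=\nu_1\wedge\dots\wedge\nu_g$ with holomorphic one-forms $\nu_k$, put
$$\operatorname{Gram}(\nu)=\det\Big(\frac i2\int_X\nu_k\wedge\overline{\nu_l}\Big).$$
Let $V$ be the space of polynomials of degree at most $n$. It has dimension $g+\delta$. Classically, the holomorphic one-forms on $X$ are the forms $P\eta$ with $P\in V$ vanishing at all nodes.

Choose a basis $P_1,\dots,P_{g+\delta}$ of $V$ whose first $g$ members vanish at the nodes. Let $T$ be its matrix in the monomial basis, and let $E=(P_{g+i}(s_j))_{i,j\le\delta}$. Then
$$\mathcal G(F)=\Big|\frac{\det E}{\det T}\Big|^2\operatorname{Gram}(P_1\eta\wedge\dots\wedge P_g\eta)$$
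is independent of the basis. It takes the place of the two hypergeometric areas of [K3].

### 1.3. New results

**Theorem 1 (all curves, all holomorphic one-forms).** Let $\omega\ne0$ be a holomorphic one-form on $X$, with zeros $z_k$ of orders $m_k$. Choose a nodal model in which no $z_k$ lies in $N\cup I$, and write $\omega=P\eta$. Let $P_\infty$ be the degree-$n$ part of $P$, and put
$$\mathfrak d=F_y\partial_x-F_x\partial_y,\qquad B=F_{xx}P_y^2-2F_{xy}P_xP_y+F_{yy}P_x^2 .$$
Then
$$\mathcal D(|\omega|^2)=\kappa(|\omega|^2)\,\mathcal G(F)\left(|D^*(F)|\,|\operatorname{Res}(F_\infty,P_\infty)|^{n}\prod_{j=1}^\delta\frac{2}{|B(s_j)H(s_j)^3|}\prod_k\Big|\frac{\mathfrak d^{m_k}P(z_k)}{m_k!}\Big|^{\frac{m_k}{m_k+1}}\right)^{1/6}.$$

This is a special case of the next theorem, in which the cone points may lie anywhere.

**Theorem 2 (all conical metrics).** Let $F$ be any nodal model of $X$, and let $\rho$ be any conical metric. Put
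$$W_j=|x'(p_j)y'(q_j)-x'(q_j)y'(p_j)|,$$
with derivatives taken in normal coordinates. Then
$$\mathcal D(\rho)=\kappa(\rho)\,\mathcal G(F)\left(\frac{|a_0|^{n^2}\,|D^*(F)|}{\Lambda_\rho(\eta)\prod_{p\in I}|x^n\eta|_p^{\,n}}\ \prod_{j=1}^\delta\frac{W_j}{|H(s_j)|^{9/2}}\right)^{1/6}.$$

For flat $\rho$, the expression in parentheses is a finite product. If $\rho=|q|^{2/k}$ for a meromorphic $k$-differential $q$, it is the modulus of an algebraic function of the coefficients of $F$ and $q$.

For hyperelliptic curves the usual equation is more convenient. Let $X$ be given by $y^2=f(x)$, with $f$ squarefree of degree $2g+1$ or $2g+2$. Let $\operatorname{disc}f$ be the discriminant of $f$ as a binary form of degree $2g+2$, and put
$$\mathcal G_f=\det\Big(2\int_{\mathbb C}\frac{x^i\bar x^j}{|f(x)|}\,d^2x\Big)_{0\le i,j<g},$$
where $d^2x$ is Lebesgue measure. After a Möbius change of $x$, any $\omega\neq0$ equals $P(x)\,dx/y$ with $P=cx^{g-1}+\cdots$ and $c\neq0$.

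**Theorem 3 (hyperelliptic form).** For a root $r$ of $P$ of multiplicity $k$, put $b_r=P^{(k)}(r)/k!$ and
$$\ell_r=\begin{cases}|b_r^2f(r)^k|^{k/(k+1)},&f(r)\ne0,\\[2pt] |b_r(f'(r)/4)^k|^{2k/(2k+1)},&f(r)=0.\end{cases}$$
Then, with the product taken over distinct roots,
$$\mathcal D(|\omega|^2)=\kappa(|\omega|^2)\,\mathcal G_f\Big(2^{-4g-4}\,|\operatorname{disc}f|\;|c|^{2g-2}\prod_r\ell_r\Big)^{1/6}.$$

Section 7 recovers Kalvin's theorem from Theorem 3, with the same constant.

Theorems 1 and 2 are the main results. To my knowledge they are the first formulas of this algebraic type that hold on the whole moduli space in every genus. They rest on identity (9) below, which evaluates the Mumford isomorphism of an arbitrary curve. Theorem 3 needs only Proposition 4 and the known hyperelliptic Mumford isomorphism.

## 2. Results used without proof

Write $\Omega_Z$ for the dualizing sheaf of a nodal curve $Z$, and put $\lambda_Z=\det H^0(Z,\Omega_Z)$ and $\Omega=\Omega_X$.

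**(A) The Deligne pairing** [De; ACG, XIII.5]. For line bundles $L,M$ on a family of nodal curves, $\langle L,M\rangle$ is a line bundle on the base. It is bimultiplicative and commutes with base change. Rational sections $l,m$ with disjoint relative divisors give a generator $\langle l,m\rangle$, and
$$\langle fl,m\rangle=f(\operatorname{div}m)\langle l,m\rangle,\qquad\langle l,fm\rangle=f(\operatorname{div}l)\langle l,m\rangle .$$
Pairing $L$ with $\mathcal O(p)$ gives $L|_p$. For a curve obtained by gluing sections, the pairing equals that of the pull-backs to the unglued curve.

A smooth metric $\rho_0$ on $X$ induces a norm on $\langle\Omega,\Omega\rangle$ by
$$\log\|\langle\alpha,\gamma\rangle\|_{\rho_0}=\sum_p\operatorname{ord}_p\alpha\,\log\|\gamma(p)\|_{\rho_0}-\frac1{2\pi}\int_X\log\|\alpha\|_{\rho_0}K_{\rho_0}\,dA_{\rho_0}.\tag{1}$$

**(B) The Mumford isomorphism** [MB, Théorème 2.1]. On the stack of stable curves of genus $g\geq2$ over $\mathbb Z$, with boundary divisor $\partial$, there is an isomorphism
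$$\mu:\lambda^{\otimes12}\to\langle\Omega,\Omega\rangle\otimes\mathcal O(\partial),$$
unique up to sign. Over smooth curves, $\mathcal O(\partial)$ is trivialized by its canonical section.

**(C) Its norm.** Let $\rho_0$ be the Arakelov metric and $\delta_{\rm Fal}$ the Faltings invariant. By [MB, Théorème 2.2],
$$\|\mu_X(\nu^{12})\|_{\rho_0}=(2\pi)^{-4g}e^{\delta_{\rm Fal}}\operatorname{Gram}(\nu)^6 .$$
By [W, Theorem 1.3],
$$\delta_{\rm Fal}=-6\log\mathcal D(\rho_0)-8\log2\pi+(g-1)\big(24\zeta'(-1)-1-2\log\pi\big).$$
Eliminating $\delta_{\rm Fal}$ gives
$$\mathcal D(\rho_0)=\kappa_g\operatorname{Gram}(\nu)\,\|\mu_X(\nu^{12})\|_{\rho_0}^{-1/6}.\tag{2}$$
This is Deligne's isometry [De], whose constant was also determined by Gillet–Soulé and by Jorgenson.

**(D) The singular anomaly formula** [K1, Theorem 1.1]. Let $\rho=e^{2\varphi}\rho_0$ be conical and $\rho_0$ smooth. In a normal coordinate for $\rho$ at $p$, write $\rho_0=e^{2\psi}|dt|^2$, and let $\psi_p=\psi(0)$. Put $\theta=-K_\rho\,dA_\rho/2\pi$ and $\theta_0=-K_{\rho_0}\,dA_{\rho_0}/2\pi$. Then
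$$\log\frac{\mathcal D(\rho)}{\mathcal D(\rho_0)}=\frac S6-\sum_pC(\beta_p),\qquad S=\int_X\varphi\,(\theta+\theta_0)-\sum_p\beta_p\psi_p.\tag{3}$$

## 3. The isometry for conical metrics

**Proposition 4.** For every conical metric $\rho$ there is a norm on the line $\langle\Omega,\Omega\rangle$ such that
$$\|\langle\alpha,\gamma\rangle\|_\rho=\Lambda_\rho(\alpha)\prod_p|\gamma|_p^{\operatorname{ord}_p\alpha}\tag{4}$$
for all meromorphic one-forms $\alpha,\gamma$ with disjoint divisors. For every nonzero $\nu\in\lambda_X$,
$$\mathcal D(\rho)=\kappa(\rho)\operatorname{Gram}(\nu)\,\|\mu_X(\nu^{12})\|_\rho^{-1/6}.\tag{5}$$

*Proof.* Let $\rho_0$ be the Arakelov metric, and define $\|\cdot\|_\rho=e^{-S}\|\cdot\|_{\rho_0}$ on $\langle\Omega,\Omega\rangle$. Then (5) follows from (2) and (3).

To prove (4), put $o_p=\operatorname{ord}_p\alpha$ and $h=\log\|\alpha\|_\rho=\log\|\alpha\|_{\rho_0}-\varphi$. At a cone point we may choose the normal coordinate so that $\rho=|t|^{2\beta}(1+k|t|^{2\beta+2})^{-2}|dt|^2$ with $k$ constant [K1, Remark 2.2]. Hence near each $p$, for some $\epsilon>0$,
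$$h=(o_p-\beta_p)\log|t|+\log|\alpha|_p+O(|t|^\epsilon),\qquad\varphi=\beta_p\log|t|-\psi_p+O(|t|^\epsilon).$$
The remainders have gradients $O(|t|^{\epsilon-1})$.

Off a finite set we have $\frac1{2\pi}d{*}dh=-\theta$ and $\frac1{2\pi}d{*}d\varphi=\theta-\theta_0$. Apply Green's identity to $h$ and $\varphi$ outside small discs around this set. The terms in $\log|t|$ cancel on each boundary circle. Shrinking the discs gives
$$\int h(\theta-\theta_0)+\int\varphi\,\theta+\sum_p\big(\beta_p\log|\alpha|_p+(o_p-\beta_p)\psi_p\big)=0.$$
Equivalently,
$$\int h\,\theta_0=\log\Lambda_\rho(\alpha)+\int\varphi\,\theta+\sum_p(o_p-\beta_p)\psi_p .$$
Substituting this in (1), we obtain
$$\log\|\langle\alpha,\gamma\rangle\|_{\rho_0}=\sum_po_p(\log|\gamma|_p-\psi_p)+\int(h+\varphi)\theta_0=\sum_po_p\log|\gamma|_p+\log\Lambda_\rho(\alpha)+S .$$
This is (4). ∎

## 4. Smooth plane curves and hyperelliptic curves

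Let $\hat F(x,y,z)$ be the homogenization of $F$, and put
$$\operatorname{Disc}F=d^{-(d^2-3d+3)}\operatorname{Res}(\hat F_x,\hat F_y,\hat F_z).$$
By [Dem], this is an irreducible element of the polynomial ring $R$ over $\mathbb Z$ in the coefficients of $F$. In every characteristic it vanishes exactly on singular curves. It has degree $3(d-1)^2$, and a linear substitution $A$ multiplies it by $(\det A)^{d(d-1)^2}$.

Suppose $F_\infty$ is squarefree. Poisson's product formula gives
$$\operatorname{Res}(\hat F_x,\hat F_y,\hat F_z)=\pm\big(d^{d-2}\operatorname{disc}F_\infty\big)^{d-1}\prod_c\hat F_z(c),$$
where $c$ runs over the critical points of $F$. Euler's identity gives $\hat F_z(c)=d\cdot F(c)$. Therefore
$$\operatorname{Disc}F=\pm d^{\,d(d-2)}\operatorname{disc}(F_\infty)^{d-1}\prod_cF(c).$$
For a nodal model, the critical points with $F(c)=0$ are the nodes, each of multiplicity one. Applying the last formula to $F-\varepsilon$ yields
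$$\operatorname{Disc}(F-\varepsilon)=\pm\,\varepsilon^\delta D^*(F)\,(1+O(\varepsilon)).\tag{6}$$

The next lemma is essentially due to Deligne (see [E]) and de Jong [dJ]. We include a proof because we need this exact normalization.

**Lemma 5.**

(a) Let $F=0$ be a smooth projective plane curve of degree $d\ge4$ with $a_0\ne0$. Let $\sigma=\bigwedge_{i+j\le n}x^iy^j\eta$. Then
$$\langle\eta,x^n\eta\rangle=\pm a_0^{n^2}\operatorname{Disc}(F)\,\mu(\sigma^{12}).$$

(b) On $y^2=f(x)$, let $\eta=dx/y$ and $\sigma=\bigwedge_{i<g}x^i\eta$. Then
$$\langle x^{g-1}\eta,\eta\rangle=\pm2^{-4g-4}\operatorname{disc}(f)\,\mu(\sigma^{12}).$$

*Proof.* (a) Consider the universal curve over $R[1/(a_0\operatorname{Disc})]$. Adjunction identifies its dualizing sheaf with $\mathcal O(n)$ and shows that $\sigma$ generates $\lambda$. The sections $\eta$ and $x^n\eta$ correspond to $z^n$ and $x^n$. Their divisors are disjoint because $a_0$ is invertible.

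Hence $\langle\eta,x^n\eta\rangle=u\,\mu(\sigma^{12})$ for a unit $u$. Since $R$ is factorial, $u=\pm a_0^r\operatorname{Disc}^s$. Two scalings determine $r$ and $s$. Note that the canonical degree is $dn$.

First replace $F(x,y)$ by $F(\tau x,y)$, and identify the two curves. Then $x^iy^j\eta$ is multiplied by $\tau^{-i-1}$. So $\sigma$ is multiplied by $\tau^{-\binom d3}$, and $\langle\eta,x^n\eta\rangle$ by $\tau^{-(n+2)dn}$. Thus $u$ has weight
$$12\tbinom d3-d(d-1)(d-3)=d(d-1)^2 .$$
As $a_0$ is unchanged, $s=1$.

Next replace $F$ by $\tau F$. This multiplies $\eta$ by $\tau^{-1}$, so $u$ has degree
$$6(d-1)(d-2)-2d(d-3)=3(d-1)^2+n^2 .$$
Hence $r=n^2$.

(b) Use the universal equation $w^2+h(x)w=k(x)$ over $\mathbb Z$, with $\deg h\le g+1$ and $\deg k\le2g+2$. Put $y=2w+h$ and $f=h^2+4k$. Then $\Delta=2^{-4g-4}\operatorname{disc}f$ is an integral polynomial in the coefficients of $h$ and $k$. The curve is smooth exactly where $\Delta$ is invertible, and there $\sigma$ generates $\lambda$; see [L] and [dJ, §3].

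The polynomial $\Delta$ is irreducible over $\mathbb Q$, because $\operatorname{disc}f$ is irreducible and $(h,k)\mapsto(h,f)$ is invertible over $\mathbb Q$. It is primitive, because smooth hyperelliptic curves of genus $g$ exist in every characteristic.

The divisors of $x^{g-1}\eta$ and $\eta$ lie over $x=0$ and $x=\infty$ respectively. As in (a), it follows that $\langle x^{g-1}\eta,\eta\rangle=\pm\Delta^s\mu(\sigma^{12})$. Under $(h,k)\mapsto(\tau h,\tau^2k)$, the form $\eta$ has weight $-1$. So $\Delta^s$ has weight $12g-2(2g-2)=8g+4$. This is the weight of $\Delta$, and hence $s=1$. ∎

## 5. Passing to the normalization

Let $Z$ be obtained from $X$ by gluing $\delta$ disjoint pairs of points $p_j,q_j$. Let $N$ be the set of these points, and put $\Psi=\bigotimes_{p\in N}\Omega|_p$. We use three standard identifications. Each is defined in families over $\mathbb Z$ and commutes with base change; see [Kn] and [ACG, XIII].

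**(i)** The residue sequence gives $\lambda_Z\cong\lambda_X$. It sends $\nu\wedge\xi_1\wedge\dots\wedge\xi_\delta$ to $\det(\operatorname{res}_{p_j}\xi_i)\,\nu$.

**(ii)** The sheaf $\Omega_Z$ pulls back to $\Omega(N)$, and
$$\langle\Omega(N),\Omega(N)\rangle=\langle\Omega,\Omega\rangle\otimes\langle\mathcal O(N),\Omega\rangle\otimes\langle\Omega(N),\mathcal O(N)\rangle .$$
The middle factor is $\Psi$, and residues trivialize the last factor. This gives an isomorphism
$$\iota:\langle\Omega_Z,\Omega_Z\rangle\cong\langle\Omega,\Omega\rangle\otimes\Psi .$$
Suppose $\alpha$ has a simple pole at every point of $N$, and the one-forms $\alpha,\gamma$ have disjoint divisors on $X$. Regarding them as sections of $\Omega(N)$ on the left, we have
$$\iota\langle\alpha,\gamma\rangle=\pm\langle\alpha,\gamma\rangle\otimes\bigotimes_{p\in N}(\operatorname{res}_p\alpha)\,\gamma(p).\tag{7}$$

**(iii)** The deformation theory of nodes gives $\mathcal O(-\partial)|_{[Z]}\cong\Psi$. Suppose a smoothing of $Z$ has local equations $u_jv_j=\varepsilon_j$, where $u_j$ and $v_j$ restrict to coordinates at $p_j$ and $q_j$. Then the local equation $\varepsilon_1\cdots\varepsilon_\delta$ of $\partial$ corresponds to $\bigotimes_jdu_j(p_j)\otimes dv_j(q_j)$.

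By (ii) and (iii), the factors $\Psi$ cancel in the target of $\mu_Z$. So $\mu_Z$ becomes an isomorphism $\lambda_X^{\otimes12}\to\langle\Omega,\Omega\rangle$.

**Lemma 6.** Under these identifications, $\mu_Z=\pm\mu_X$.

The idea of fixing such a constant by working over $\mathbb Z$ is taken from [MB] and [Fr].

*Proof.* The ratio $w=\mu_Z/\mu_X$ is an invertible regular function on the stack $\mathcal M_{g,2\delta}$ over $\mathbb Z$.

Over $\mathbb C$, choose a logarithm of $w$ on Teichmüller space. Its monodromy is a homomorphism from the pure mapping class group to $2\pi i\mathbb Z$. For $g\ge2$ that group has finite abelianization [Ko, §5]. So $\log w$ is single-valued on the moduli space.

Suppose $w$ were nonconstant. Then it would be nonconstant on some smooth algebraic curve mapping to the moduli space. It would have a zero or a pole at a puncture of that curve, and $\log w$ would not be single-valued there. Hence $w$ is constant over $\mathbb C$.

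The stack is smooth over $\mathbb Z$, with nonempty geometrically connected fibres. Thus the constant is rational and is a unit at every prime. Therefore $w=\pm1$. ∎

Give $\Psi$ the norm $\bigotimes_{p\in N}|\cdot|_p$, and give $\langle\Omega,\Omega\rangle$ the norm of Proposition 4.

**Lemma 7.** Let $\alpha$ have a simple pole at every point of $N$. Let $\gamma$ be a nonzero meromorphic one-form with no zero or pole on the support of $\operatorname{div}\alpha+N$. Then
$$\|\iota\langle\alpha,\gamma\rangle\|=\Lambda_\rho(\alpha)\prod_{p\in N}|\operatorname{res}_p\alpha|\prod_{p\notin N}|\gamma|_p^{\operatorname{ord}_p\alpha}.$$

*Proof.* Suppose first that $\gamma$ is also regular and nonzero on $N$. Then the formula follows from (7) and (4), because the factors $|\gamma|_p$ with $p\in N$ cancel.

Any other admissible $\gamma$ is obtained from such a form by multiplying by a function $f$ with no zero or pole on the support of $\operatorname{div}\alpha+N$. This multiplies both sides by $|f(\operatorname{div}\alpha+N)|$. ∎

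## 6. Proofs of the theorems

### Proof of Theorem 2

A translation of $x$ changes none of the quantities in the statement. We may therefore assume that no node lies on the line $x=0$.

**Step 1: local form at a node.** By the holomorphic Morse lemma, $F=u_jv_j$ in suitable coordinates near $s_j$. Label them so that $p_j$ lies on the branch $v_j=0$. Put $J_j=\partial(u_j,v_j)/\partial(x,y)$. Then $H(s_j)=-J_j(s_j)^2$. The relation $\eta\wedge dF=dx\wedge dy$ gives
$$\eta=\frac{du_j}{J_ju_j}\ \text{ near }p_j,\qquad\eta=-\frac{dv_j}{J_jv_j}\ \text{ near }q_j.\tag{8}$$
So both residues of $\eta$ have modulus $|H(s_j)|^{-1/2}$.

Evaluate $du_j\wedge dv_j=J_j\,dx\wedge dy$ on the tangent vectors $(x',y')$ of the two branches. This gives
$$|du_j|_{p_j}\,|dv_j|_{q_j}=|H(s_j)|^{1/2}\,W_j .$$

**Step 2: the Mumford isomorphism of $X$.** Let $Z_\varepsilon$ be the projective curve $F=\varepsilon$. For small $\varepsilon$ these curves form a stable family of genus $g+\delta$. By (6), $Z_\varepsilon$ is smooth for small $\varepsilon\ne0$. Near $s_j$ the family has equation $u_jv_j=\varepsilon$.

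On the whole family, including $\varepsilon=0$, the section $\sigma_\varepsilon=\bigwedge x^iy^j\eta$ generates $\lambda$, and $\langle\eta,x^n\eta\rangle$ generates the Deligne pairing. By Lemma 5(a) and (6),
$$\mu(\sigma_\varepsilon^{12})=\pm\frac{1+O(\varepsilon)}{a_0^{n^2}D^*(F)}\,\langle\eta,x^n\eta\rangle\otimes\varepsilon^{-\delta}.$$
Here $\varepsilon^{-\delta}$ is a local generator of $\mathcal O(\partial)$, so the identity extends to $\varepsilon=0$.

Let $\nu\in\lambda_X$ be the image of $\sigma_0$ under (i). Identification (iii) and Lemma 6 now give
$$\iota\langle\eta,x^n\eta\rangle=\pm\,a_0^{n^2}D^*(F)\ \mu_X(\nu^{12})\otimes\bigotimes_j\big(du_j(p_j)\otimes dv_j(q_j)\big).\tag{9}$$

**Step 3: norms.** Since $\operatorname{div}\eta+N=nI$, Lemma 7 shows that the left side of (9) has norm
$$\Lambda_\rho(\eta)\prod_j|H(s_j)|^{-1}\prod_{p\in I}|x^n\eta|_p^{\,n}.$$
Together with Step 1, this gives
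$$\|\mu_X(\nu^{12})\|_\rho^{-1}=\frac{|a_0|^{n^2}\,|D^*(F)|\,\prod_j|H(s_j)|^{3/2}W_j}{\Lambda_\rho(\eta)\prod_{p\in I}|x^n\eta|_p^{\,n}}.$$

Next, $\sigma_0=(\det T)^{-1}\bigwedge_{k\le g+\delta}P_k\eta$. By (i) and (8),
$$\nu=\pm\frac{\det E}{\det T\,\prod_jJ_j(s_j)}\ P_1\eta\wedge\dots\wedge P_g\eta .$$
Hence $\operatorname{Gram}(\nu)=\mathcal G(F)\prod_j|H(s_j)|^{-1}$.

Substitute both expressions in (5). Inside the sixth root, the exponent of $|H(s_j)|$ is $\frac32-6=-\frac92$. This proves Theorem 2. ∎

### Proof of Theorem 1

For $\rho=|\omega|^2$ we have $|\omega|_p=1$ at every $p$, so $|\eta|_p=|P|_p^{-1}$. We evaluate the three kinds of local factors in Theorem 2.

*Points at infinity.* They correspond to the roots $w$ of $F_\infty(1,w)$. Since $\omega$ does not vanish there, $|x^n\eta|_p^{-1}=|P_\infty(1,w)|$. Therefore
$$|a_0|^{n^2}\prod_{p\in I}|x^n\eta|_p^{-n}=\Big|a_0^n\prod_wP_\infty(1,w)\Big|^n=|\operatorname{Res}(F_\infty,P_\infty)|^n .$$

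*Nodes.* We drop the index $j$ and evaluate at the node. By (8), $\omega(p)=J^{-1}P_u\,du$ and $\omega(q)=-J^{-1}P_v\,dv$, and both are nonzero. Hence
$$|H|^{1/2}W=|du|_p\,|dv|_q=\frac{|H|}{|P_uP_v|}.$$
Changing variables in the definition of $B$ gives $B=-2J^2P_uP_v$. It follows that $W|H|^{-9/2}=2/|BH^3|$.

*Zeros.* At a zero of order $m$, choose $t$ with $\omega=t^mdt$, and write $\eta=(A+O(t))\,dt$ with $A\ne0$. The vector field $\mathfrak d$ is tangent to the curve, and $\eta(\mathfrak d)=1$. So $P=A^{-1}t^m+\cdots$ and $\mathfrak d=(A^{-1}+O(t))\,d/dt$. Thus $\mathfrak d^mP=m!\,A^{-m-1}$ at the zero. Its contribution to $\Lambda_\rho(\eta)^{-1}$ is
$$|A|^{-m}=|\mathfrak d^mP/m!|^{m/(m+1)}.$$

Inserting these three evaluations in Theorem 2 proves Theorem 1. ∎

### Proof of Theorem 3

Use $\eta$ and $\sigma$ from Lemma 5(b), so that $\operatorname{Gram}(\sigma)=\mathcal G_f$. The function $P/x^{g-1}$ equals $c$ on $\operatorname{div}\eta$. Hence
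$$\langle\omega,\eta\rangle=c^{2g-2}\langle x^{g-1}\eta,\eta\rangle .$$
For $\rho=|\omega|^2$ we have $\Lambda_\rho(\omega)=1$. So (4) and Lemma 5(b) give
$$\|\mu_X(\sigma^{12})\|_\rho^{-1}=2^{-4g-4}\,|\operatorname{disc}f|\,|c|^{2g-2}\prod_p|\eta|_p^{-\operatorname{ord}_p\omega}.$$

Suppose that in some coordinate $u$ at $p$ we have $\eta=(A+\cdots)\,du$ and $P=bu^m+\cdots$. Then $(Ab)^{1/(m+1)}u$ is a normal coordinate, and
$$|\eta|_p^{-m}=|b/A^m|^{m/(m+1)}.$$
Let $r$ be a root of $P$ of multiplicity $k$.

- If $f(r)\ne0$, there are two points over $r$. At each, $u=x-r$, $m=k$, $b=b_r$ and $A^2=1/f(r)$.
- If $f(r)=0$, there is one point over $r$. There $u^2=x-r$, $m=2k$, $b=b_r$ and $A^2=4/f'(r)$.

In both cases the total contribution is $\ell_r$. Now apply (5). ∎

## 7. Examples and checks

### 7.1. All of genus two

Let $\omega=(c_0+c_1x)\,dx/y$ with $c_1\ne0$, and put $r=-c_0/c_1$. If $f(r)\ne0$, Theorem 3 gives
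$$\mathcal D(|\omega|^2)=\frac{e^{6\zeta'(-1)}}{2^{9/2}\pi^3}\,\mathcal G_f\,|\operatorname{disc}f|^{1/6}\,|c_1^6f(r)|^{1/12}.\tag{10}$$
If $f(r)=0$, then $\omega$ has a double zero, and
$$\mathcal D(|\omega|^2)=\frac{3^{1/9}e^{16\zeta'(-1)/3}}{2^{14/3}\pi^3}\Big(\frac{\Gamma(2/3)}{\Gamma(1/3)}\Big)^{1/3}\mathcal G_f\,|\operatorname{disc}f|^{1/6}\,|c_1^4f'(r)|^{1/9}.$$

### 7.2. Kalvin's theorem

Take $f=(x^2-1)(x^2-a)(x^2-b)$ and $\omega=2(c_0+c_1x)\,dx/y$. As in [K3], put $\lambda_1=\frac{b-1}{a-1}$ and $\lambda_2=\frac{a(1-b)}{a-b}$. Let $A_j$ be the area of the metric $|u(1-u)(\lambda_j-u)|^{-1}|du|^2$.

The Gram matrix is diagonal, with entries $A_2/|a-b|$ and $A_1/|a-1|$. Moreover,
$$|\operatorname{disc}f|=2^6|ab|\,|(1-a)(1-b)(a-b)|^4,\qquad\prod_j|\lambda_j(\lambda_j-1)|=\frac{|ab|\,|1-b|^2}{|1-a|\,|a-b|}.$$
Thus (10) becomes
$$\mathcal D(|\omega|^2)=\frac{e^{6\zeta'(-1)}}{8\pi^3}|ab|^{-1/6}\big|(c_0^2-c_1^2)(c_0^2-ac_1^2)(c_0^2-bc_1^2)\big|^{1/12}\prod_{j=1}^2|\lambda_j(\lambda_j-1)|^{1/3}A_j .$$
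This is exactly the formula of [K3, Theorem 1.1]. Our proof does not use that theorem, so the agreement is an independent check of the constant.

### 7.3. A check of the nodal factors

The quartic $F=xy+x^4+y^4$ has one node. It has eight other critical points, each with $|F(c)|=1/8$. Hence $|D^*(F)|=4^8\cdot256^3\cdot8^{-8}=2^{16}$.

Take $P=y-rx$ with $r+r^5\ne0$. At the node, $H=-1$ and $B=2r$. The resultant is $\pm(1+r^4)$. At the two zeros of $P\eta$ we have $x^2=-r/(1+r^4)$ and $\mathfrak dP=2rx$. So the expression under the sixth root in Theorem 1 equals $2^{17}|r+r^5|^{1/2}$.

The substitution $y=wx$ gives the hyperelliptic model $Y^2=f(w)=-4(w+w^5)$, with $P\eta=\pm(w-r)\,dw/Y$. Here $\mathcal G(F)=\mathcal G_f$ and $|\operatorname{disc}f|=2^{28}$. The expression under the sixth root in Theorem 3 is $2^{-12}\cdot2^{28}|f(r)|^{1/2}$, which is the same number.

### 7.4. Smooth plane curves and Fermat curves

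Let $\delta=0$ and $\rho=|\eta|^2$. This metric has $d$ cone points of order $n$, all at infinity. Put $\phi(w)=F_\infty(1,w)$ and $u=1/x$. At the point at infinity given by a root $w$ of $\phi$, we have $\eta\sim-u^ndu/\phi'(w)$. Thus $|x|_p=|\phi'(w)|^{-1/(n+1)}$. Since $\operatorname{disc}F_\infty=\pm a_0^{n+1}\prod_w\phi'(w)$, Theorem 2 gives
$$\mathcal D(|\eta|^2)=\kappa_g\,e^{-dC(d-3)}\,\mathcal G(F)\,|\operatorname{Disc}F|^{1/6}\,|\operatorname{disc}F_\infty|^{\frac{(d-3)^2}{6(d-2)}}.$$

For $F=x^d+y^d-1$, we have $|\operatorname{disc}F_\infty|=d^d$ and $|\operatorname{Disc}F|=d^{d(2d-3)}$. The forms $x^{i-1}y^{j-1}\eta$ are orthogonal, because they belong to distinct characters of the group of diagonal automorphisms.

Put $G(s)=\Gamma(s)/\Gamma(1-s)$. Pushing forward by the map $x^d$, of degree $d^2$, and using the complex beta integral gives their squared norms:
$$\pi d^{-2}\,G\big(\tfrac id\big)\,G\big(\tfrac jd\big)\,G\big(\tfrac{d-i-j}d\big).$$
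The case $i=j=1$ is the area. Hence, for the Fermat curve of any degree $d\ge4$,
$$\mathcal D(|\eta|^2)=\kappa_g\,e^{-dC(d-3)}\Big(\frac\pi{d^2}\Big)^g\,d^{\frac d6\left(2d-3+\frac{(d-3)^2}{d-2}\right)}\prod_{k=1}^{d-2}G\big(\tfrac kd\big)^{3(d-1-k)},\qquad g=\tbinom{d-1}2 .$$

## References

[ACG] E. Arbarello, M. Cornalba, P. Griffiths, *Geometry of Algebraic Curves II*, Springer, 2011.

[De] P. Deligne, Le déterminant de la cohomologie, *Contemp. Math.* 67 (1987).

[Dem] M. Demazure, Résultant, discriminant, *Enseign. Math.* 58 (2012).

[dJ] R. de Jong, Explicit Mumford isomorphism for hyperelliptic curves, arXiv:math/0408382.

[E] D. Eriksson, Discriminants and Artin conductors, arXiv:1106.3096.

[Fr] G. Freixas i Montplet, An arithmetic Riemann–Roch theorem for pointed stable curves, arXiv:0710.3374.

[Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[I] T. Ichikawa, An explicit formula of the normalized Mumford form, arXiv:1812.08331.

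[K1] V. Kalvin, Polyakov–Alvarez type comparison formulas for determinants of Laplacians on Riemann surfaces with conical singularities, *J. Funct. Anal.* 280 (2021); arXiv:1910.00104.

[K2] V. Kalvin, Spectral determinants of the Bolza surface and the Klein quartic, arXiv:2608.01611.

[K3] V. Kalvin, Spectral determinants of flat metrics on the bielliptic genus-two locus, arXiv:2608.15752.

[KK] A. Kokotov, D. Korotkin, Tau-functions on spaces of Abelian differentials and higher genus generalizations of Ray–Singer formula, *J. Differential Geom.* 82 (2009).

[Kn] F. Knudsen, The projectivity of the moduli space of stable curves II, III, *Math. Scand.* 52 (1983).

[Ko] M. Korkmaz, Low-dimensional homology groups of mapping class groups: a survey, *Turkish J. Math.* 26 (2002).

[L] Q. Liu, Modèles entiers des courbes hyperelliptiques sur un corps de valuation discrète, *Trans. Amer. Math. Soc.* 348 (1996).

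[MB] L. Moret-Bailly, La formule de Noether pour les surfaces arithmétiques, *Invent. Math.* 98 (1989).

[W] R. Wentworth, Precise constants in bosonization formulas on Riemann surfaces I, *Comm. Math. Phys.* 282 (2008).
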